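\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Xcal{\mathcal{X}}
\newcommand\Ycal{\mathcal{Y}}
\newcommand\Gcal{\mathcal{G}}
\newcommand\Afrak{\mathfrak{A}}
\newcommand\Vfrak{\mathfrak{V}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Qbb{\mathbb{Q}}
\newcommand\Cbb{\mathbb{C}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\GB{\mathsf{GB}}
\newcommand\GBC{\mathsf{GBC}}
\newcommand\MK{\mathsf{MK}}
\newcommand\ETR{\mathsf{ETR}}
\newcommand\Sfour{\mathsf{S4}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\HOD{\mathrm{HOD}}
\newcommand\rest{\mathbin{\upharpoonright}}
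\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\bv}[1]{[\![#1]\!]}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Def}{Def}
\renewcommand{\phi}{\varphi}

\title{The Modal Logic of Class-Theoretic Potentialism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a countable transitive model of $\ZFC$ and order its countable expansions to a class theory by inclusion. Barton and Williams showed that for G\"odel--Bernays class theory the axioms $\mathsf{.2}$ and $\mathsf{.3}$ can fail in this potentialist system. They asked whether for Morse--Kelley class theory with Class Bounding the modal validities are exactly $\Sfour$. We prove that, allowing one class parameter, the validities are exactly $\Sfour$ for both theories, whatever the model of sets. The parameter can always be removed for the first theory, and it can be removed for the second when the sets satisfy $V=\HOD$.
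\end{abstract}

\maketitle

\section*{Introduction}

This paper is about how a domain of classes can grow while the sets beneath it stay fixed. The view that it always can grow is the \emph{class-theoretic potentialism} of \cite{BW}. To model the top-down, multiversist version of this view, one fixes a countable transitive $M\models\ZFC$ and a class theory $T$. The countable expansions of $M$ to a model of $T$, ordered by inclusion, form a potentialist system $\Afrak(M,T)$. Two ways such a system might behave are worth keeping in mind:

\begin{description}
\item[Convergence] Whatever can be made permanently true remains possible, however the classes are extended.
\item[Maximal Branching] Every finite pattern of reversible and irreversible choices occurs among the extensions.
\end{description}

The first is expressed by the axiom $\mathsf{.2}$, namely $\Diamond\Box\phi\Rightarrow\Box\Diamond\phi$. The second leaves no validities beyond $\Sfour$, which every potentialist system satisfies.

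Barton and Williams \cite[\S4]{BW} proved that $\mathsf{.2}$ fails in $\Afrak(M,\GB)$ wherever some truth predicate is absent but could be added. The reason is that a Cohen-generic class can rule that predicate out for good. When $M$ carries suitable iterated truth predicates they also obtained the upper bound $\mathsf{S4.2}$, using a class parameter. Their arguments do not determine the logic, they restrict $M$, and they do not apply to theories such as $\MK$ which prove that the truth predicates exist. They ask \cite[\S7.2]{BW} whether the logic is exactly $\Sfour$ when $T$ is $\MK$ plus Class Bounding. We prove the following.

\begin{maintheorem}
Let $T$ be one of $\GB$, $\GB+\Pi^1_n$-Comprehension, $\MK$, and $\MK$ plus Class Bounding, with or without global choice. Let $M$ be any countable transitive model of $\ZFC$ with an expansion to $T$.
\begin{enumerate}
\item Every world of $\Afrak(M,T)$ has an extension whose modal validities, allowing one class parameter, are exactly $\Sfour$.
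\item If $T$ is $\GB$ or $\GBC$, then some world has exactly $\Sfour$ as its validities even when no parameters are allowed.
\item The conclusion of \textup{(2)} also holds for $\MK$ and for $\MK$ plus Class Bounding, provided $M\models V=\HOD$.
\end{enumerate}
\end{maintheorem}

So with parameters their question has a positive answer for every $M$. Without parameters we answer it only under $V=\HOD$.

The closest earlier calculations of $\Sfour$ are for extensions of models of arithmetic \cite{H} and of set theory \cite{HWo,HWi}, and for $\omega$-models of second-order arithmetic \cite[\S7.2]{BW}. Each uses a \emph{universal finite sequence}, a descendant of Woodin's universal algorithm. This is a definable sequence which can be lengthened at will, in those cases by passing to ill-founded models. We also build such a sequence, but ours is lengthened by forcing to add a club of ordinals. Clubs were used in \cite{HLL} to bound the modal logic of $\omega_1$-preserving forcing by a logic stronger than $\Sfour$. With clubs through disjoint stationary sets, however, one of three options can be destroyed while the other two stay open. Our main task is to design options so that the only way to lose one is to take another.

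The paper runs as follows. \S\ref{systems} sets up the potentialist systems and the forcing we need. \S\ref{coding} develops some combinatorics at singular cardinals, where Shelah's revised GCH theorem spares us any assumption about cardinal arithmetic. We build the universal sequence in \S\ref{sequence}, calculate the modal logic in \S\ref{modal}, and remove the parameter in \S\ref{parameters}. \S\ref{conclusion} draws some consequences for the top-down approach and records what remains open.

\section{Potentialist systems and forcing}\label{systems}

\subsection{Theories and worlds}

A formula is \emph{elementary} if it has no class quantifiers; class parameters are permitted. The theory $\GB$ has $\ZFC$ for sets, extensionality and replacement for classes, and comprehension for elementary formulae. Adding global choice gives $\GBC$, and adding full comprehension gives $\MK$. \emph{Class Bounding}, also called class collection \cite{GHJ}, is the schema
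\[
\forall x\,\exists X\,\phi(x,X)\Rightarrow\exists Z\,\forall x\,\exists y\,\phi(x,Z_y),
\]
where $Z_y=\{u:(y,u)\in Z\}$.

Fix $M$ and $T$ as in the Main Theorem. A \emph{world} is a countable $\Xcal\subseteq\mathcal P(M)$ with $(M,\Xcal)\models\GB$, and it is a \emph{$T$-world} if $(M,\Xcal)\models T$. In $\Afrak(M,T)$ the operator $\Box$ quantifies over the $T$-worlds including the given one. A propositional modal formula is \emph{valid} at a world if it is true there under every substitution of class-theoretic assertions for its variables. We will say which parameters these assertions may mention. Since inclusion is reflexive and transitive, $\Sfour$ is always valid.

Cardinals, cofinalities and the $V_\alpha$ are computed in $M$. Classes, and in particular clubs of $\Ord$, belong to the world under discussion.

\subsection{Forcing without adding sets}

One of our forcing notions is most easily described by a topology, so we work slightly more generally than with partial orders.

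\begin{definition}
A \emph{space} in $\Xcal$ is a class $P$ with an operation $U\mapsto U^\circ$ on its subclasses, defined by an elementary formula with parameters from $\Xcal$, which in every world extending $\Xcal$ satisfies
\[
P^\circ=P,\qquad U^{\circ\circ}=U^\circ\subseteq U,\qquad (U\cap U')^\circ=U^\circ\cap U'^\circ .
\]
A class $U$ is \emph{open} if $U=U^\circ$. Put $\neg U=(P\setminus U)^\circ$, and call $U$ \emph{dense} if $\neg U=\emptyset$. The space is \emph{distributive} if, whenever $a$ is a set and $\seq{U_{x,y}:x\in a,\ y\in V}$ is a class of open classes with each $\bigcup_yU_{x,y}$ dense, the union of the classes $(\bigcap_{x\in a}U_{x,f(x)})^\circ$ over all functions $f$ on $a$ is dense.
\end{definition}

A filter $G$ of nonempty open classes from $\Xcal$ is \emph{generic} if, for each family of open classes definable over $(M,\Xcal)$, it contains a member of the family or a class disjoint from all members. By countability every nonempty open class lies in a generic filter. We regard each class $\dot A\subseteq V\times P$ as a name, put $\bv{x\in\dot A}=(\dot A_x)^\circ$, and let $\dot A^G=\{x:\bv{x\in\dot A}\in G\}$. The extension $\Xcal[G]$ consists of all the $\dot A^G$.

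A class partial order is a space whose open classes are the downward closed ones. It is distributive just when set-indexed intersections of dense open classes are dense. In this case $G$ amounts to a generic class of conditions, and each class of $\Xcal[G]$ is elementarily definable from it and a class of $\Xcal$.

\begin{lemma}\label{preserve}
Let $P$ be a distributive space in a $T$-world $\Xcal$, and let $G$ be generic.
\begin{enumerate}
\item $\Xcal[G]$ is a $T$-world extending $\Xcal$.
\item Suppose $P$ is also distributive in a world $\Ycal\supseteq\Xcal$. Then any $\Sigma^1_1$ assertion with parameters from $\Xcal$ which holds in $\Xcal[G]$ holds in some world extending $\Ycal$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give atomic formulae about sets the value $P$ or $\emptyset$, and treat equality of classes as defined by extensionality. Interpret negation by $\neg$, conjunction by intersection, and the existential quantifiers by unions over all sets or all names. The relation $p\in\bv{\phi(\vec x)}$ is elementary when $\phi$ is. By induction it is $\Sigma^1_n$ when $\phi$ is, since $p\in\bv{\exists X\neg\psi(X)}$ says that there are a name $\dot X$ and an open $U\ni p$ with no point in $\bv{\psi(\dot X)}$. So this relation is a class for each formula in the comprehension schema of $T$.

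Genericity gives that $\neg U\in G$ iff $U\notin G$, and that a class which is the union of a definable family of open classes is in $G$ iff some member is. By induction, each such $\phi$ holds in $\Xcal[G]$ iff $\bv\phi\in G$. Comprehension follows. The names $A\times P$ show that $\Xcal\subseteq\Xcal[G]$, so global choice is preserved too.

For replacement, let $\dot F^G$ be a function and $a$ a set. For $x\in a$, the classes $\bv{(x,y)\in\dot F}$ together with $\neg\bv{\exists y\,(x,y)\in\dot F}$ have dense union. By distributivity and genericity, some function in $M$ selects for each $x\in a$ one of these which lies in $G$. Hence $\dot F^G\rest a\in M$.

For Class Bounding, apply it in $\Xcal$ to the pairs $(x,p)$ with $p\in\bv{\exists X\phi(x,X)}$. We get a class of names $\dot X_y$ with $\bv{\exists X\phi(x,X)}=\bigcup_y\bv{\phi(x,\dot X_y)}$ for all $x$. The class with sections $\dot X_y^G$ collects the witnesses in $\Xcal[G]$.

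For (2), suppose $\dot X^G$ satisfies the elementary formula $\phi$. Then $\bv{\phi(\dot X)}$ is nonempty, and $\Ycal$ computes the same value. Force over $\Ycal$ with a filter containing it.
\end{proof}

\subsection{The parameter}

\begin{definition}
A \emph{scaffold} is a triple $(W,D,E)$, coded as one class, where $W$ well-orders $V$ in type $\Ord$, $D$ is a club of singular cardinals $\alpha$ with $|V_\alpha|=\alpha$, and $E\subseteq\Ord$ is nonstationary in every ordinal of uncountable cofinality. It is \emph{fresh} in a world if $E$ meets every club of that world in points of every infinite regular cofinality.
\end{definition}

A scaffold remains one in all extensions, though it may cease to be fresh.

\begin{lemma}\label{scaffold}
Every $T$-world extends to a $T$-world with a fresh scaffold.
\end{lemma}

\begin{proof}
Let $\Qbb$ consist of the triples $q=(d,x,e)$ where $d$ is a closed set of singular beth fixed points with a largest element $\hgt(q)$, where $x,e\subseteq\hgt(q)+1$, and where $e$ is nonstationary in every ordinal of uncountable cofinality. An extension must agree with $q$ up to and including $\hgt(q)$. A generic gives classes $D,X,E$. By density every set of ordinals occurs as a block of $X$, so $X$ defines a suitable $W$.

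A \emph{task} consists of a condition $q$, an infinite regular $\lambda$, and a class of open classes $U_{j,\beta}$, for $j<\lambda$ and $\beta\in\Ord$, each dense below $q$. A \emph{solution} is a descending sequence $\seq{q_j:j\le\lambda}$ from $q_0=q$, with strictly increasing and continuous heights, such that $q_{j+1}\in U_{j,\hgt(q_j)}$ and $\hgt(q_\lambda)$ belongs to the third component of $q_\lambda$. If every task has a solution then $\Qbb$ is distributive. The scaffold is then also fresh: if $q$ forces $\dot C$ to be a club, let $U_{j,\beta}$ consist of the $q'$ which force some ordinal in $(\beta,\hgt(q')]$ into $\dot C$.

Given a task, reflection provides a continuous increasing sequence $\seq{\alpha_j:j\le\lambda}$ above $\lambda$ and $\hgt(q)$ such that each $V_{\alpha_j}$ sees that the $U_{i,\beta}$ are dense below $q$ and that conditions extend to arbitrary heights. Using a well-order of $V_{\alpha_\lambda}$, choose $q_{j+1}\le q_j$ in $U_{j,\hgt(q_j)}\cap V_{\alpha_{j+1}}$ with height above $\alpha_j$. At a limit $k$ take the componentwise union and add $\alpha_k$ to $d$, adding it to $e$ only if $k=\lambda$. This is a condition. Indeed $\alpha_k$ is singular, and if $\cf k>\omega$ then the $\alpha_{k'}$ for limit $k'<k$ form a club in $\alpha_k$ missing $e$. We call this solution the \emph{run along $\seq{\alpha_j}$}.
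\end{proof}

\section{Coding at singular cardinals}\label{coding}

From here until \S\ref{parameters} we fix a scaffold and consider only worlds containing it. All choices in this section are choices of sets, made using $W$. So the resulting classes are elementarily definable from the scaffold, and they are the same in all these worlds.

\subsection{Walks}

We use the walks on ordinals of \cite{Tod}. Let $C_{\gamma+1}=\{\gamma\}$. For $\delta\in D$ choose a club $C_\delta\subseteq\delta$ of type $\cf\delta$ with minimum above $\cf\delta$. For a limit $\delta\notin D$ let $C_\delta$ be the interval $(\sup(D\cap\delta),\delta)$. Then
\begin{equation}\label{smallclubs}
|C_\delta\cap\gamma|<\gamma\qquad\text{whenever }\gamma\in D\text{ and }\gamma\le\delta.
\end{equation}
The \emph{walk} from $\alpha$ to $\xi\le\alpha$ starts at $\alpha$ and steps from $\gamma$ to $\min(C_\gamma\setminus\xi)$ until it reaches $\xi$. Let $\tr(\xi,\alpha)$ be the finite set of ordinals visited, including both ends. Two facts follow directly from the definition.
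\begin{enumerate}
\item[(W1)] If $\gamma\in\tr(\xi,\alpha)$ then $\tr(\gamma,\alpha)=\tr(\xi,\alpha)\setminus\gamma$.
\item[(W2)] For a limit $\delta<\alpha$, let $\delta[\alpha]$ be the first ordinal $\gamma$ on the walk from $\alpha$ to $\delta$ with $C_\gamma\cap\delta$ unbounded in $\delta$. For all large enough $\xi<\delta$, the walk from $\alpha$ to $\xi$ follows the walk to $\delta$ as far as $\delta[\alpha]$, and then steps to $\min(C_{\delta[\alpha]}\setminus\xi)<\delta$.
\end{enumerate}

\subsection{A code which survives thinning}

The next lemma is a version of the usual construction of an almost disjoint refinement.

\begin{lemma}\label{code}
There is a class function $F$ with the following property. Suppose $\delta\in D$ has cofinality $\nu$, $\Gcal$ is a set of at most $\nu$ strictly increasing functions $\delta\to\delta$, and $m\in V_\delta$. Then there is a cofinal $a\subseteq\delta$ of type $\nu$ such that $F(g[b])=m$ for all $g\in\Gcal$ and all $b\in[a]^\nu$.
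\end{lemma}

\begin{proof}
Each such $g[b]$ has supremum $\delta$, so we may treat each $\delta$ separately. Take cardinals $\delta_i$, for $i<\nu$, increasing to $\delta$, with injections $\pi_i:\mathcal P(\delta_i)\to[\delta_i,\delta_{i+1})$. For $x\subseteq\delta$ let $a_x=\{\pi_i(x\cap\delta_i):i<\nu\}$. These $2^\delta$ sets have pairwise intersections of size less than $\nu$.

List the pairs $(\Gcal,m)$ in type $2^\delta$. For each in turn choose $a=a_x$ so that every $g[a]$, for $g\in\Gcal$, meets every image $g'[a']$ from an earlier stage in fewer than $\nu$ points. This is possible because a given $g$ and a given earlier image exclude at most $2^\nu$ values of $x$. Now give $F$ the value $m$ on all subsets of size $\nu$ of the sets $g[a]$. Elsewhere let $F$ be $0$.
\end{proof}

\subsection{Ranks and colours}

For regular $\nu<\theta$, let $\theta^{[\nu]}$ be the least size of a family $\mathcal P\subseteq[\theta]^\nu$ such that each member of $[\theta]^\nu$ is covered by fewer than $\nu$ members of $\mathcal P$. This is monotone in $\theta$.

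\begin{theorem}[{\cite[Theorem 0.1]{Sh}}]\label{rgch}
If $\mu$ is an uncountable strong limit cardinal and $\theta\ge\mu$, then $\theta^{[\nu]}=\theta$ for all large enough regular $\nu<\mu$.
\end{theorem}

Fix $\alpha\in D$. For $x,y\subseteq V_\alpha$ write $y\le_\alpha x$ if $y$ is definable with parameters over $(V_\alpha,\in,F\cap V_\alpha,x)$. The \emph{join} $\bigoplus_{\zeta\in b}x_\zeta$ is $\{(\zeta,u):\zeta\in b,\ u\in x_\zeta\}$, and $x\oplus y$ is the join of two sets.

Call $N\prec H((2^\alpha)^+)$ \emph{nice} if $V_\alpha\cup\{\alpha,F\cap V_\alpha\}\subseteq N$, if $|N|\subseteq N$, and if $N$ is the union of a $\subseteq$-increasing sequence of its own elements. Note that if $u\in N$ and $|u|\le|N|$ then $u\subseteq N$. In particular $N\cap V_{\alpha+1}$ is closed downwards under $\le_\alpha$.

\begin{lemma}\label{nice}
Let $N$ be nice and let $\mu<\alpha$ be an uncountable strong limit. For all large enough regular $\nu<\mu$, each $a\in[N]^\nu$ has a subset of size $\nu$ which belongs to $N$.
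\end{lemma}

\begin{proof}
Write $N$ as an increasing union of a sequence of its elements of regular length $\tau$. Suppose $\nu\ne\tau$ and $|N|^{[\nu]}=|N|$. Some $u$ in the sequence contains $\nu$ points of $a$. By elementarity $N$ contains a covering family for $[u]^\nu$ of size at most $|N|$, and so it contains each member of that family. Some member $v$ has $|v\cap a|=\nu$. Since $2^\nu<\alpha$, all subsets of $v$ are in $N$.
\end{proof}

Suppose $Z\subseteq V_{\alpha+1}$ and $|Z|>\alpha$. A \emph{filtration} for $Z$ is a continuous increasing chain $\seq{N_\xi:\xi<\cf|Z|}$ of nice models of size less than $|Z|$, with $\xi,N_\xi\in N_{\xi+1}$, whose union includes $Z$. To build one, take the union of an $\in$-chain of length $\omega$ at each non-limit stage. The size of $N_{\xi+1}$ can be made as large as we like below $|Z|$.

Fix a filtration $\seq{N^\alpha_\xi:\xi<\cf(2^\alpha)}$ for $V_{\alpha+1}$ such that, for every regular $\nu<\alpha$,
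\begin{equation}\label{growth}
|N^\alpha_\xi|^{[\nu]}<2^\alpha\quad\text{implies}\quad|N^\alpha_\xi|^{[\nu]}\le|N^\alpha_{\xi+1}|.
\end{equation}
This is possible since $\cf(2^\alpha)>\alpha$. The \emph{rank} $\rho_\alpha(x)$ of $x\subseteq V_\alpha$ is the least $\xi$ with $x\in N^\alpha_{\xi+1}$. Ranks are unbounded in $\cf(2^\alpha)$, they are monotone under $\le_\alpha$, and $\rho_\alpha(x\oplus y)=\max(\rho_\alpha(x),\rho_\alpha(y))$.

Call $Z\subseteq V_{\alpha+1}$ \emph{adequate} if it is closed downwards under $\le_\alpha$ and, for each uncountable strong limit $\mu<\alpha$, the following holds for all large enough regular $\nu<\mu$: whenever $a\in[\nu]^\nu$ and $x_\zeta\in Z$ for $\zeta\in a$, there is $b\in[a]^\nu$ with $\bigoplus_{\zeta\in b}x_\zeta\in Z$.

The next proof iterates filtrations, in the manner of \cite{Dav}. Filtrations are combined with Theorem~\ref{rgch} in a similar way, for almost disjoint families, in \cite{Koj}.

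\begin{lemma}\label{order}
There is a total preorder $\preceq_\alpha$ on $V_{\alpha+1}$, extending $\le_\alpha$, such that:
\begin{enumerate}
\item each class of the associated equivalence $\equiv_\alpha$ has size at most $\alpha$, and its members have the same rank;
\item for every $x$, the set $\{y:y\prec_\alpha x\}$ is adequate.
\end{enumerate}
\end{lemma}

\begin{proof}
The union of two adequate sets is adequate. So is $Z\cap N$, for $Z$ adequate and $N$ nice. To see this, thin a given sequence so that its join is in $Z$, and then apply Lemma~\ref{nice} to the graph of what remains. The join of the resulting subsequence is in $N$, and it is in $Z$ because it is definable from the previous join.

We show by induction on $|Z|$ that every adequate $Z$ has a total preorder extending $\le_\alpha$, with classes of size at most $\alpha$, in which each set of strict predecessors is adequate. If $|Z|\le\alpha$, make all elements equivalent. Otherwise take a filtration, and take such a preorder $\preceq^\xi$ on each $Z\cap N_\xi$. Compare elements of $Z$ first by the least $\xi$ for which they lie in $N_\xi$, and then by $\preceq^\xi$. This extends $\le_\alpha$ and has small classes. If $x$ first appears in $N_{\xi+1}$, its strict predecessors form the adequate set
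\[
(Z\cap N_\xi)\cup\{y\in Z\cap N_{\xi+1}:y\prec^{\xi+1}x\}.
\]
The case $x\in N_0$ is immediate, and nothing first appears at a limit stage.

Finally apply this to $V_{\alpha+1}$, using our fixed filtration for the first comparison.
\end{proof}

Give an ordinal the \emph{colour} $n<\omega$ if its cofinality is $(\beth_{\gamma+n+1})^+$ for some limit $\gamma$, and the colour $0$ if there is no such $n$. The colour of $x\subseteq V_\alpha$ is the colour of $\rho_\alpha(x)$. We can control colours at many $\alpha$ at once.

\begin{lemma}\label{colour}
Let $\lambda$ be an infinite cardinal and let $A$ be a set of at most $\lambda$ elements of $D$ above $\beth_{\lambda^+}$. Let $h(\alpha)<\cf(2^\alpha)$ for $\alpha\in A$, and let $n<\omega$. There is a set $z$ such that, for each $\alpha\in A$, the rank $\rho_\alpha(z\cap V_\alpha)$ exceeds $h(\alpha)$ and has colour $n$.
\end{lemma}

\begin{proof}
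Put $\mu=\beth_{\lambda^+}$ and consider $\alpha\in A$. Theorem~\ref{rgch} gives a threshold below $\mu$ for each cardinal $|N^\alpha_\xi|$. As $\cf(2^\alpha)>\mu$, one threshold serves for cofinally many $\xi$. By monotonicity, every regular $\nu<\mu$ above it has $|N^\alpha_\xi|^{[\nu]}<2^\alpha$ for all $\xi$. For such $\nu$, \eqref{growth} shows that $N^\alpha_{\xi+1}$ includes a covering family for $[N^\alpha_\xi]^\nu$. So each subset of $N^\alpha_\xi$ of size $\nu$ is the union of fewer than $\nu$ elements of $N^\alpha_{\xi+1}$.

Since $\cf\mu>\lambda$, we can choose $\nu=(\beth_{\gamma+n+1})^+$ above the thresholds of all $\alpha\in A$, where $\gamma\in[\lambda,\lambda^+)$ is a limit. Note that $\theta^\lambda<\nu$ for all $\theta<\nu$.

Define sets $z_\zeta$ for $\zeta<\nu$ as follows. For each $\alpha\in A$ choose $x_\alpha\subseteq V_\alpha$ of rank above $h(\alpha)$ and above all $\rho_\alpha(z_{\zeta'}\cap V_\alpha)$ with $\zeta'<\zeta$. Let $z_\zeta$ be the join of the $x_\alpha$, indexed by ordinals below $\lambda$. Then $x_\alpha\le_\alpha z_\zeta\cap V_\alpha$. So the ranks $\rho_\alpha(z_\zeta\cap V_\alpha)$ strictly increase to some $\xi_\alpha>h(\alpha)$ of cofinality $\nu$.

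The graph of $\zeta\mapsto z_\zeta\cap V_\alpha$ is a subset of $N^\alpha_{\xi_\alpha}$. Hence $\nu$ is the union of fewer than $\nu$ sets on each of which this function restricts to an element of $N^\alpha_{\xi_\alpha+1}$. By the choice of $\nu$, some $b\in[\nu]^\nu$ lies within a single such set for every $\alpha\in A$. Put $z=\bigoplus_{\zeta\in b}z_\zeta$. Then $z\cap V_\alpha$ belongs to $N^\alpha_{\xi_\alpha+1}$ and defines $z_\zeta\cap V_\alpha$ for each $\zeta\in b$. So its rank is exactly $\xi_\alpha$.
\end{proof}

\section{A universal sequence for classes}\label{sequence}

Identify the colours with the finite sequences $\sigma\in\omega^{<\omega}$, and write $\sigma\perp\tau$ if neither extends the other. For each $\sigma$ we define a forcing $\Pbb_\sigma$ to add a club. Conditions for incompatible sequences will have small intersections, so the clubs they add cannot belong to a common world. To arrange this, we attach to a condition some ordinals on the walks to its points. These \emph{tags} determine the condition up to few possibilities. When two conditions overlap, the tags of one come later in the walks, and that one is responsible for avoiding the other.

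\subsection{The forcing notions}

Suppose $\alpha\in D$ has cofinality $\omega$. A \emph{ladder} is a cofinal subset of $\alpha$ of type $\omega$. For a ladder $y$ put
\[
K_\alpha(y)=\{c:c\le_\alpha x\text{ for some }x\equiv_\alpha y\}.
\]
This set has size at most $\alpha$. For $\Gamma\subseteq\alpha$ put $\Gamma^\uparrow=\bigcup_{\gamma\in\Gamma}(\tr(\gamma,\alpha)\setminus\{\gamma\})$.

\begin{definition}\label{poset}
The class $\Pbb_\sigma$, ordered by end-extension, consists of the closed bounded sets $p\subseteq D\setminus E$ such that, for each limit point $\alpha$ of $p$ of cofinality $\omega$, the set $p\cap\alpha$ is $\tau$-certified at $\alpha$ for some $\tau\supseteq\sigma$.

Here $c'\subseteq\alpha$ is a \emph{$\tau$-rival} at $\alpha$ if there is $\tau'\perp\tau$ with $c'\cap(\beta+1)\in\Pbb_{\tau'}$ for all $\beta<\alpha$. And $c\subseteq\alpha$ is \emph{$\tau$-certified} at $\alpha$ if there is a set of tags $\Gamma\subseteq\alpha$ such that:
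\begin{enumerate}
\item[(a)] $\tr(\xi,\alpha)$ meets $\Gamma$ for all but fewer than $\alpha$ many $\xi\in c$;
\item[(b)] each ladder $y\subseteq\Gamma$ has colour $\tau$ and satisfies $c\in K_\alpha(y)$;
\item[(c)] if $y\subseteq\Gamma^\uparrow$ is a ladder and $c'\in K_\alpha(y)$ is a $\tau$-rival, then $|c\cap c'|<\alpha$.
\end{enumerate}
\end{definition}

Certification at $\alpha$ refers only to certification below $\alpha$. So this is an ordinary recursion defining one set at each stage, and $\GB$ suffices for it. Observe that $\Pbb_\tau\subseteq\Pbb_\sigma$ when $\tau\supseteq\sigma$, and that a condition can be extended by any larger point of $D\setminus E$. Call $p$ and $p'$ \emph{opposed} if $p\in\Pbb_\sigma$ and $p'\in\Pbb_{\sigma'}$ for some $\sigma\perp\sigma'$.

\begin{lemma}\label{conflict}
If $p,p'$ are opposed and $\alpha\in D$, then $|p\cap p'\cap\alpha|<\alpha$.
\end{lemma}

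\begin{proof}
Suppose not. We may assume $\cf\alpha=\omega$. Otherwise choose increasing cardinals $\alpha_n<\alpha$ with $|p\cap p'\cap\alpha_{n+1}|\ge\alpha_n$ and pass to their supremum, which is a limit point of $p$ and so lies in $D$.

Let $\sigma\perp\sigma'$ witness that $p,p'$ are opposed. Let $\Gamma$ and $\Gamma'$ certify $c=p\cap\alpha$ and $c'=p'\cap\alpha$, with colours $\tau\supseteq\sigma$ and $\tau'\supseteq\sigma'$. By (a) we can choose $\xi_n\in c\cap c'$ cofinal in $\alpha$, together with $\gamma_n\in\Gamma$ and $\gamma'_n\in\Gamma'$ which both lie in $\tr(\xi_n,\alpha)$ and are below $\xi_{n+1}$. By thinning and symmetry, either $\gamma_n=\gamma'_n$ for all $n$ or $\gamma_n<\gamma'_n$ for all $n$.

Let $y=\{\gamma'_n:n<\omega\}$. In the first case $y$ has both colours $\tau$ and $\tau'$, which is impossible. In the second case $y\subseteq\Gamma^\uparrow$ by (W1). But $c'\in K_\alpha(y)$ by (b) for $\Gamma'$, and $c'$ is a $\tau$-rival. This contradicts (c) for $\Gamma$.
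\end{proof}

A \emph{gap} of a club is an open interval between consecutive elements.

\begin{corollary}\label{gaps}
For every club $C$ and infinite cardinal $\theta$ there is $\beta$ with the following property. For each set $B$ of at most $\theta$ conditions, some gap of $C$ below $\beta$ does not meet two opposed members of $B$.
\end{corollary}

\begin{proof}
Take $\beta\in D$ with $|C\cap\beta|=\beta$ and $\cf\beta>\theta$. If $B$ were a counterexample, a single opposed pair $p,p'$ would meet $\beta$ many of the same gaps. Every limit of these gaps lies in $p\cap p'$, contrary to Lemma~\ref{conflict}.
\end{proof}

\subsection{Pushing a sequence}

We count a world as committed to $\sigma$ as soon as boundedly many conditions can imitate a generic club. The definition is related to the covering property behind the $C$-sequence number of \cite{LHR}.

\begin{definition}
A class $R$ of sets of ordinals is \emph{thick} if there are a class function $f:\Ord\to\Ord$ and an infinite cardinal $\theta$ with this property: for every $\beta$ there is $B\subseteq R$ of size at most $\theta$ such that $\bigcup B$ meets $(\zeta,f(\zeta))$ for all $\zeta<\beta$. A sequence $\sigma$ is \emph{pushed} if $\Pbb_\sigma$ is thick.
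\end{definition}

This is a $\Sigma^1_1$ assertion, so a pushed sequence stays pushed in all extensions. Initial segments of pushed sequences are pushed. If some club has all its closed initial segments in $\Pbb_\sigma$, then $\sigma$ is pushed.

Given $f$ with $f(\zeta)>\zeta$ for all $\zeta$, call an interval $(\xi,\xi^*)$ \emph{roomy} for $f$ and $R$ if for each $B\subseteq R$ of size at most $|\xi|$ there is $\zeta>\xi$ such that $f(\zeta)\le\xi^*$ and $(\zeta,f(\zeta))$ misses $\bigcup B$. If $R$ is not thick, then for each $\xi$ the interval $(\xi,\xi^*)$ is roomy for all large $\xi^*$. To see this, apply the failure of thickness to $\zeta\mapsto f(\max(\zeta,\xi+1))$ and $\theta=|\xi|+\aleph_0$. So there is then a club all of whose gaps are roomy.

\begin{lemma}\label{push}
\ 
\begin{enumerate}
\item Any two pushed sequences are compatible.
\item If $\bigcup_{\tau\perp\sigma}\Pbb_\tau$ is thick, then some $\tau\perp\sigma$ is pushed.
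\item If the scaffold is fresh, then no sequence is pushed.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Corollary~\ref{gaps} to the club of ordinals closed under both witnessing functions.

For (2), let $f,\theta$ witness thickness, and let $S$ be the set of minimal sequences incompatible with $\sigma$. Its members are pairwise incompatible, and the class in question is $\bigcup_{\tau\in S}\Pbb_\tau$. Suppose no $\tau\in S$ is pushed. Roominess is elementary, so by replacement there is a club $C$ above $\theta$ whose gaps are roomy for $f$ and every $\Pbb_\tau$ with $\tau\in S$. Given $\beta$, take $B$ as in the definition of thickness, and consider a gap of $C$ below $\beta$. It includes some $(\zeta,f(\zeta))$, so it meets a member of $B$, say one in $\Pbb_\tau$ with $\tau\in S$. It also includes some $(\zeta',f(\zeta'))$ missing $\bigcup(B\cap\Pbb_\tau)$, so it meets a member of $B$ outside $\Pbb_\tau$. These two members are opposed, contradicting Corollary~\ref{gaps}.

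For (3), suppose $f,\theta$ witness that $\sigma$ is pushed. Take $\beta\in E$ of cofinality $\theta^+$ closed under $f$, and take the corresponding $B$. Some member of $B$ is unbounded in $\beta$ and so contains $\beta$. But conditions miss $E$.
\end{proof}

The next theorem is the heart of the paper. It says that the only obstacle to pushing $\sigma$ is that something incompatible has already been pushed.

\begin{theorem}\label{distributive}
In any world in which no $\tau\perp\sigma$ is pushed, $\Pbb_\sigma$ is distributive.
\end{theorem}

\begin{proof}
Let $p_0\in\Pbb_\sigma$, and let $\seq{U_j:j<\lambda}$ be a class of dense open classes, with $\lambda$ an infinite cardinal. Put $\mu=\beth_{\lambda^+}$ and $R=\bigcup_{\tau\perp\sigma}\Pbb_\tau$. We will extend $p_0$ in $\lambda$ steps, working within one gap at each step. The order of the choices matters. We first fix many gaps whose tags have few predecessors on the walks. Those predecessors tell us which rivals to avoid. Only then do we select gaps, so that their tags code the entire construction.

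\smallskip
\emph{Step 1: The levels.}
Choose $f$, with $f(\zeta)>\zeta$, such that for each $j<\lambda$ each condition $p\subseteq\zeta$ has a proper extension $q\in U_j$ with $q\setminus p\subseteq(\zeta,f(\zeta))$. By Lemma~\ref{push}(2) there is a club $C$ whose gaps are roomy for $f$ and $R$.

For each $\xi$ define $\delta_i(\xi)$, by recursion on $i<\mu$, as the least $\delta\in D$ with $|C\cap\delta|=\delta$ whose cofinality exceeds $\xi$ and all earlier $\delta_{i'}(\xi)$. Choose a continuous increasing sequence $\seq{\alpha_j:j\le\lambda}$ in $D\setminus E$ with
\[
\mu<\alpha_0,\qquad p_0\subseteq\alpha_0,\qquad\sup_{i<\mu}\delta_i(\alpha_j)<\alpha_{j+1}.
\]
To find one, take a large limit point of cofinality $\lambda^+$ of the club of closure points in $D$, and use that $E$ is nonstationary there. Let $J$ be the set of $k\le\lambda$ of cofinality $\omega$.

\smallskip
\emph{Step 2: The tags.}
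Fix $j<\lambda$ and write $\delta_i=\delta_i(\alpha_j)$. For $k\in J$ above $j$ let $Z_{i,k}=C_{\delta_i[\alpha_k]}\cap\delta_i$, which is unbounded in $\delta_i$. By \eqref{smallclubs}, and since $\cf\delta_i>\lambda$, the set $\bigcup_kZ_{i,k}$ has size less than $\delta_i$. So cofinally many gaps of $C$ below $\delta_i$ miss it. Choose an increasing sequence of $\cf\delta_i$ such gaps, with a point of every $Z_{i,k}$ between any two of them. Start above $\alpha_j$ and all earlier $\delta_{i'}$, and high enough that (W2) applies to $\delta_i$ and every $\alpha_k$.

Concatenate these sequences for $i<\mu$, and let $I_{j,t}$ be the $t$-th gap. If $I_{j,t}$ was chosen for $\delta_i$, define its tag for $k$ to be
\[
g_{j,k}(t)=\min(Z_{i,k}\setminus\xi)\qquad(\xi\in I_{j,t}).
\]
This does not depend on $\xi$. The function $g_{j,k}$ is strictly increasing, with values in $(\alpha_j,\alpha_{j+1})$. By (W1) and (W2),
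\begin{equation}\label{tags}
g_{j,k}(t)\in\tr(\xi,\alpha_k)\text{ for all }\xi\in I_{j,t},\qquad\{g_{j,k}(t)\}^\uparrow\subseteq A_k.
\end{equation}
Here ${}^\uparrow$ is taken at $\alpha_k$, and $A_k$ is the union of the sets $\tr(\delta_i(\alpha_{j'}),\alpha_k)$ for $j'<k$ and $i<\mu$. Note that $|A_k|\le\mu$.

For regular $\nu$ with $\lambda<\nu<\mu$ put $\delta_{j,\nu}=\sup_{i<\nu}\delta_i$. This lies in $D$ and has cofinality $\nu$. It is also the supremum of the $\cf\delta_i$ for $i<\nu$. So the chosen gaps below it are exactly those with index $t<\delta_{j,\nu}$, and each $g_{j,k}$ maps $\delta_{j,\nu}$ into itself.

\smallskip
\emph{Step 3: The rivals.}
For $k\in J$, consider the $\sigma$-rivals at $\alpha_k$ which lie in $K_{\alpha_k}(y)$ for some ladder $y\subseteq A_k$. There are at most $2^\mu\cdot\alpha_k=\alpha_k$ of them. List them as $c_{k,\eta}$, with indices $\eta<\alpha_k$. For $j<\lambda$ let
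\[
B_j=\{c_{k,\eta}\cap(\alpha_{j+1}+1):k\in J,\ k>j,\ \eta<\alpha_j\}.
\]
This is a subset of $R$ of size at most $\alpha_j$. By roominess there is a function $q_j$ as follows. For each condition $p\subseteq\alpha_j+1$ and each index $t$, the value $q_j(p,t)$ is a proper extension of $p$ in $U_j$ whose new points lie in $I_{j,t}\setminus\bigcup B_j$.

\smallskip
\emph{Step 4: The code.}
For $j<\lambda$, regular $\nu\in(\lambda,\mu)$ and $m\subseteq V_{\alpha_j}$, let $a_j(\nu,m)\subseteq\delta_{j,\nu}$ be given by Lemma~\ref{code} for $m$ and the functions $g_{j,k}\rest\delta_{j,\nu}$. Collect what we have chosen for step $j$ into
\[
x_j=(\alpha_j,\seq{g_{j,k}:k\in J,\ k>j},q_j,a_j)\in V_{\alpha_{j+1}}.
\]
Write $x\rest k=\seq{x_j:j<k}$, which is a subset of $V_{\alpha_k}$. By Lemma~\ref{colour} choose $z$ such that, for each $k\in J$, the set $z\cap V_{\alpha_k}$ has colour $\sigma$ and greater rank than $x\rest k$. For $j\le\lambda$ put
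\[
m_j=(x\rest j)\oplus(z\cap V_{\alpha_j}).
\]
For $k\in J$ the set $m_k$ has colour $\sigma$ at $\alpha_k$. It is the increasing union of the earlier $m_j$, and it defines the sequence of them.

For $\zeta<\nu$ let $t_j(\nu,\zeta)$ be the $\zeta$-th element of $a_j(\nu,m_j)$. For $k\in J$ and $u\subseteq k$ cofinal of type $\omega$, consider the ladder
\[
y(k,u,\nu,\zeta)=\{g_{j,k}(t_j(\nu,\zeta)):j\in u\}.
\]
We claim that there are $\nu$ and $\zeta$ such that
\begin{equation}\label{decode}
y(k,u,\nu,\zeta)\equiv_{\alpha_k}m_k\qquad\text{for all such $k$ and $u$.}
\end{equation}

Certainly $y(k,u,\nu,\zeta)\le_{\alpha_k}m_k$, as $k,u,\nu,\zeta$ are available as parameters. In the other direction, let $b\in[\nu]^\nu$, and let $j$ be the $n$-th element of $u$. The $n$-th elements of the ladders $y(k,u,\nu,\zeta)$, for $\zeta\in b$, form the image under $g_{j,k}$ of a subset of $a_j(\nu,m_j)$ of size $\nu$. Applying $F$ to this image gives $m_j$. Hence
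\[
m_k\le_{\alpha_k}\bigoplus_{\zeta\in b}y(k,u,\nu,\zeta).
\]
But $\{y:y\prec_{\alpha_k}m_k\}$ is adequate by Lemma~\ref{order}. So once $\nu<\mu$ is above a threshold depending only on $k$, for each $u$ fewer than $\nu$ many $\zeta$ have $y(k,u,\nu,\zeta)\prec_{\alpha_k}m_k$. As $\cf\mu>\lambda$, we can choose $\nu>2^\lambda$ above all the thresholds. There are at most $2^\lambda$ pairs $(k,u)$, so some $\zeta<\nu$ satisfies \eqref{decode}. Fix these $\nu,\zeta$ and write $t_j=t_j(\nu,\zeta)$.

\smallskip
\emph{Step 5: The condition.}
Put $p_{j+1}=q_j(p_j,t_j)$, and at limits put $p_k=\bigcup_{j<k}p_j\cup\{\alpha_k\}$. We check by induction that $p_j$ is a condition included in $\alpha_j+1$. The only thing to verify is that, for $k\in J$, the set $c=\bigcup_{j<k}p_j$ is $\sigma$-certified at $\alpha_k$. Use the tags $\Gamma=\{g_{j,k}(t_j):j<k\}$.

Clause (a) holds by \eqref{tags}, with exceptions only in $p_0\cup\{\alpha_j:j<k\}$.

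For (b), the ladders in $\Gamma$ are exactly the $y(k,u,\nu,\zeta)$. By \eqref{decode} they are equivalent to $m_k$, and so have colour $\sigma$. The recursion defining $\seq{p_j:j<k}$ uses only $m_k$ and the parameters $p_0,\nu,\zeta$, and its proper initial segments lie in $V_{\alpha_k}$. So $c\le_{\alpha_k}m_k$, and thus $c\in K_{\alpha_k}(y)$ for each of these ladders $y$.

For (c), we have $\Gamma^\uparrow\subseteq A_k$ by \eqref{tags}, so each relevant rival is some $c_{k,\eta}$. Choose $j_0<k$ with $\eta<\alpha_{j_0}$. From $j_0$ onwards the successor steps avoid this rival. Hence $c\cap c_{k,\eta}\subseteq(\alpha_{j_0}+1)\cup\{\alpha_j:j<k\}$, which has size less than $\alpha_k$.

So $p_\lambda$ is a condition extending $p_0$, and it lies in every $U_j$.
\end{proof}

Let $s(\Xcal)$ be the union of the sequences pushed in $\Xcal$. By Lemma~\ref{push} it is a sequence of length at most $\omega$, and it is empty if the scaffold is fresh. In larger worlds it can only be end-extended. We can now lengthen it, and it remains to see that we need not overshoot.

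\begin{lemma}\label{overshoot}
Suppose $s(\Xcal)\subseteq\sigma\in\omega^{<\omega}$. Let $P$ be a space in $\Xcal$ which is distributive in every world $\Ycal\supseteq\Xcal$ with $s(\Ycal)$ compatible with $\sigma$. Then forcing with $P$ over $\Xcal$ pushes no proper extension of $\sigma$.
\end{lemma}

\begin{proof}
Suppose it pushes $\sigma^\frown i$, and let $i'\ne i$. By Theorem~\ref{distributive} we may force with $\Pbb_{\sigma^\frown i'}$ to get a world $\Ycal\supseteq\Xcal$ in which $\sigma^\frown i'$ is pushed. Then $P$ is distributive in $\Ycal$. By Lemma~\ref{preserve}(2), $\sigma^\frown i$ is pushed in some extension of $\Ycal$, contrary to Lemma~\ref{push}(1).
\end{proof}

\begin{theorem}\label{universal}
If $\Xcal$ is a $T$-world and $s(\Xcal)\subseteq\sigma\in\omega^{<\omega}$, then there is a $T$-world $\Ycal\supseteq\Xcal$ with $s(\Ycal)=\sigma$.
\end{theorem}

\begin{proof}
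Force with $\Pbb_\sigma$. The generic club pushes $\sigma$, and by Theorem~\ref{distributive} both Lemma~\ref{preserve} and Lemma~\ref{overshoot} apply.
\end{proof}

\section{The modal validities}\label{modal}

The sequence $s$ supplies irreversible choices. For reversible ones we need a \emph{dial} in the sense of \cite{HL}, that is, a definable number which can always be reset to any value.

For a class $X$ write $\rho_\alpha(X)$ for $\rho_\alpha(X\cap V_\alpha)$. If $Y$ is elementarily definable from $X$ and $X'$, then by reflection
\begin{equation}\label{reflect}
\rho_\alpha(Y)\le\max(\rho_\alpha(X),\rho_\alpha(X'))\qquad\text{for a club of }\alpha\in D.
\end{equation}
Say that the dial \emph{reads $n$} if there is a class $X$ such that, for every class $Y$, there is a club of $\alpha\in D$ at which $\rho_\alpha(X)$ is at least $\rho_\alpha(Y)$ and has colour $n$. Two such classes $X$ have equal ranks on a club, so there is at most one such $n$. If there is none, we say the dial reads $0$.

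\begin{theorem}\label{dial}
For each $T$-world $\Xcal$ and $n<\omega$ there is a $T$-world $\Ycal\supseteq\Xcal$ in which the dial reads $n$ and $s(\Ycal)=s(\Xcal)$.
\end{theorem}

\begin{proof}
We force twice, first to bound the ranks of all classes and then to exceed the bound with colour $n$. Each space will be distributive in every world containing its parameters. So the sequence does not change: if it is finite this follows from Lemma~\ref{overshoot}, and if it is infinite it cannot grow.

\smallskip
\emph{Bounding the ranks.}
A \emph{bound} is a function $g$ on an ordinal with $g(\alpha)<\cf(2^\alpha)$ for $\alpha\in D$ and $g(\alpha)=0$ otherwise. For bounds with $\dom g\le\dom h$, let $O(g,h)$ be the set of bounds $g'\supseteq g$ such that $\dom g'\le\dom h$ and $g'\ge h$ on $\dom g'\setminus\dom g$. For a class $U$ of bounds, put $g\in U^\circ$ if for every $\beta\ge\dom g$ there is a bound $h$ with domain $\beta$ such that $O(g,h)\subseteq U$. Letting $h$ depend on $\beta$ keeps the definition elementary. Compactness plays a similar part in Kumabe--Slaman forcing \cite{SS}.

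The only axiom for a space which needs comment is $U^\circ\subseteq U^{\circ\circ}$. Let $g\in U^\circ$ and $\beta\ge\dom g$. Witnesses restrict to witnesses, so by replacement some $h$ with domain $\beta$ extends to witnesses of every greater length. These show that $O(g,h)\subseteq U^\circ$.

For distributivity, let $U_j$ be dense and open for $j<\lambda$, and let $U$ be nonempty and open. Choose $g_0\in U$ with $\dom g_0>\lambda$. Density says that for each $g$ and $j$ there is $\beta(g,j)\ge\dom g$ such that $O(g,h)$ meets $U_j$ for every $h$ with domain $\beta(g,j)$. Take $\beta>\dom g_0$ of cofinality above $\lambda$ such that $\beta(g,j)<\beta$ whenever $\dom g<\beta$.

Build pairs $(g_j,h_j)$ for $j\le\lambda$, with $\dom g_j<\beta=\dom h_j$, so that the sets $O(g_j,h_j)$ decrease, $O(g_0,h_0)\subseteq U$, and $O(g_{j+1},h_{j+1})\subseteq U_j$. At a successor step use density to choose $g_{j+1}$, and then openness to choose $h_{j+1}\ge h_j$. At limits take the union of the $g_j$ and the pointwise supremum of the $h_j$. We keep each $h_j$ zero on $\dom g_0$, so these suprema are bounds. Then $g_\lambda\in U\cap\bigcap_jU_j$. Taking suprema again shows that $g_\lambda$ is in the interior of the intersection of any $\lambda$ open classes containing it. So the space is distributive.

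Let $G$ be generic. For each $\beta$ there is exactly one $g$ with domain $\beta$ such that $\{g':g'\supseteq g\}\in G$. Let $g^*$ be the union of these. Given an open $U$ and $g\in U$, let $U_g$ consist of the $g'\supseteq g$ all of whose restrictions extending $g$ lie in $U$. Then $g\in U_g^\circ$, so $U=\bigcup_{g\in U}U_g^\circ$. By genericity, if $U\in G$ then $g^*\rest\beta\in U$ for all large $\beta$. Applying this to $\neg U$ gives the converse. Hence every class of $\Xcal[G]$ is elementarily definable from $g^*$ and a class of $\Xcal$.

Now let $A\in\Xcal$. Each $g$ belongs to the open class of those $g'\supseteq g$ with $g'(\alpha)\ge\rho_\alpha(A)$ at all new $\alpha\in D$. One of these classes is in $G$, so $g^*(\alpha)\ge\rho_\alpha(A)$ for all large $\alpha\in D$. Put $h^*(\alpha)=\max(g^*(\alpha),\rho_\alpha(g^*))$. By \eqref{reflect}, each $Y\in\Xcal[G]$ has $\rho_\alpha(Y)\le h^*(\alpha)$ on a club.

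\smallskip
\emph{Setting the colour.}
Over $\Xcal[G]$ force with the functions $r$ such that $\dom r$ is a closed bounded subset of $D$, each $r(\beta)$ is a subset of $V_\beta$, and at each limit point $\alpha$ of $\dom r$ the rank $\rho_\alpha(r\rest\alpha)$ exceeds $h^*(\alpha)$ and has colour $n$. The order is end-extension.

Let $r$ be a condition and let $U_j$ be dense and open for $j<\lambda$. Choose a continuous increasing sequence $\seq{\alpha_j:j\le\lambda}$ in $D$, above $\beth_{\lambda^+}$ and $\dom r$, together with $x_j=(\alpha_j,q_j)\in V_{\alpha_{j+1}}$. Here $q_j$ sends each condition with last point $\alpha_j$ to an extension in $U_j$. By Lemma~\ref{colour} choose $z$ such that, for each limit $k\le\lambda$, the rank of $z\cap V_{\alpha_k}$ has colour $n$ and exceeds both $h^*(\alpha_k)$ and $\rho_{\alpha_k}(x\rest k)$. As before put $m_j=(x\rest j)\oplus(z\cap V_{\alpha_j})$.

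Starting from $r$, at each stage $j\le\lambda$ add the pair $(\alpha_j,m_j)$ to what has been built, and if $j<\lambda$ apply $q_j$. The function $r'$ built before a limit stage $k$ satisfies
\[
r'\le_{\alpha_k}m_k\le_{\alpha_k}r'\oplus(x\rest k).
\]
Since $x\rest k$ has smaller rank than $m_k$, the ranks of $r'$ and $m_k$ are equal. So every stage yields a condition, and the forcing is distributive.

Let $X$ be the generic function. On a club, $\rho_\alpha(X)$ has colour $n$ and exceeds $h^*(\alpha)$. Every class of the final world is elementarily definable from $X$ and a class of $\Xcal[G]$. By \eqref{reflect} the dial reads $n$.
\end{proof}

We finish with the labelling method of \cite{HLL} and \cite{H}.

\begin{theorem}\label{s4}
Let $\Xcal$ be a $T$-world with a fresh scaffold. Allowing the scaffold as a parameter, the validities at $\Xcal$ in $\Afrak(M,T)$ are exactly $\Sfour$.
\end{theorem}

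\begin{proof}
Suppose $\phi$ is not a theorem of $\Sfour$. By the finite model property \cite{BRV}, $\phi$ fails at the root $u_0$ of a Kripke model on a finite preorder $Q$. A \emph{cluster} is a class of mutually accessible nodes. For each non-maximal cluster $K$, list the clusters strictly above it as $K^0,\dots,K^{l-1}$ and put $K*i=K^{i\bmod l}$. For maximal $K$ put $K*i=K$.

To each $T$-world $\Ycal\supseteq\Xcal$ assign a cluster, by starting at the cluster of $u_0$ and applying in turn the entries of $s(\Ycal)\rest|Q|$. Number the nodes of each cluster, and let the \emph{label} of $\Ycal$ be the node of its cluster whose number is the dial reading modulo the size of the cluster. As $s(\Xcal)$ is empty, we can choose the numbering so that $\Xcal$ has label $u_0$. For each $u\in Q$, having label $u$ is expressed by a class-theoretic assertion about the scaffold.

If $\Ycal$ has label $u$, then every extension has a label $v\ge u$. Conversely, each $v\ge u$ is the label of some extension. If $v$ is in the cluster of $u$, use Theorem~\ref{dial}. Otherwise the cluster of $u$ is not maximal, so $s(\Ycal)$ has length less than $|Q|$. Use Theorem~\ref{universal} to add one entry leading to the cluster of $v$, and then use Theorem~\ref{dial}.

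For each propositional variable, substitute the assertion that the label is a node where that variable is true. By induction on modal formulae, a substituted formula holds at $\Ycal$ iff the original holds at the label of $\Ycal$. So this instance of $\phi$ fails at $\Xcal$.
\end{proof}

Together with Lemma~\ref{scaffold}, this proves part (1) of the Main Theorem.

\section{Removing the parameter}\label{parameters}

Suppose a $T$-world has a fresh scaffold which is defined, in all its extensions, by one parameter-free formula. Then we may replace the parameter in Theorem~\ref{s4} by its definition. So the two theorems of this section give parts (2) and (3) of the Main Theorem.

The first uses the familiar method of coding by shooting clubs. Following \cite{AS}, call $S\subseteq\Ord$ \emph{fat} if its intersection with any club has closed subsets of every successor order type. Let $\Cbb(S)$ be the closed bounded subsets of $S$ under end-extension.

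\begin{theorem}
For every $M$ there is a $\GBC$-world with a fresh scaffold which has a single parameter-free definition in all extensions.
\end{theorem}

\begin{proof}
Begin in the world $\Def(M)$ of parametrically definable classes. For a limit $\alpha$, take the least $n\ge1$ for which $\{\beta<\alpha:V_\beta\prec_{\Sigma_n}V_\alpha\}$ is bounded in $\alpha$, and let $b(\alpha)$ be the supremum of this set. Put $b(\alpha)=0$ in all other cases. We claim that $\{\alpha:\cf b(\alpha)=\chi\}$ is fat for each infinite regular $\chi$.

Let $C^{(n)}$ be the $\Pi_n$-definable club of $\beta$ with $V_\beta\prec_{\Sigma_n}V$. Any given club includes a tail of some $C^{(n)}$ with $n\ge1$. Given an uncountable cardinal $\lambda$, choose $\beta\in C^{(n+1)}$ of cofinality $\chi$, in that tail and above $\lambda$. Let $\seq{\gamma_i:i\le\lambda}$ list the next elements of $C^{(n)}$ above $\beta$, and let $\alpha=\gamma_i$ for a limit $i$. Then $V_\alpha$ has cofinally many $\Sigma_n$-elementary rank-initial segments, and $V_\beta\prec_{\Sigma_{n+1}}V_\alpha$. For $i'<i$, consider the $\Sigma_{n+1}$ assertion that there is an increasing sequence of $i'+1$ elements of $C^{(n)}$ above $\beta$. It is true in $V_\alpha$ and false in $V_{\gamma_{i'}}$. So $b(\alpha)=\beta$. These $\alpha$ form a closed set of type $\lambda+1$, proving the claim.

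Let $S_\xi$ be the class of $\alpha$ such that $\cf b(\alpha)=\aleph_{\eta+1}$ for some $\eta$ coding a finite set of ordinals which contains $\xi$. By the claim, if we choose $S_\xi$ or its complement for each of finitely many $\xi$, the chosen classes $S^0,\dots,S^l$ have fat intersection. It follows that
\[
\Qbb\times\Cbb(S^0)\times\dots\times\Cbb(S^l)
\]
is distributive and adds a fresh scaffold. To see this, perform the run of Lemma~\ref{scaffold} along a sequence $\seq{\alpha_j}$ in that intersection. Extend every coordinate past $\alpha_j$ at step $j+1$, and add $\alpha_k$ to each of the new coordinates at a limit $k$.

Code the generic triple $(D,X,E)$ for $\Qbb$ by a class $\Pi\subseteq\Ord$. From outside $M$, list its ordinals as $\xi_0,\xi_1,\dots$ and build a descending $\omega$-sequence of finite tuples of conditions. At step $i$, extend the $\Qbb$-coordinate to decide whether $\xi_i\in\Pi$. Open a new coordinate for $\Cbb(S_{\xi_i})$ if so, and for $\Cbb(\Ord\setminus S_{\xi_i})$ if not. By bookkeeping, also meet every definable dense class of every finite product that is opened.

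The generic extensions by these finite products form a chain of $\GBC$-worlds, and their union is a $\GBC$-world. Each of its clubs appears at a finite stage, so the scaffold is fresh. Since any two clubs meet, every extension satisfies that $\Pi=\{\xi:S_\xi\text{ includes a club}\}$.
\end{proof}

Unions of chains need not preserve $\MK$, so for the stronger theories we use constructible classes. We need the following fact from \cite{MM}; see also \cite[Chapter 2]{Wil}. If $M$ has an expansion to $\MK$ with a global well-order $\lhd$, then there is a countable model $N$ of $\ZFC^-$ (with collection) and an inaccessible $\kappa$ of $N$ such that $V_\kappa^N=M$ and $N\models V=L(V_\kappa,\lhd)$. The subsets of $M$ in $N$ form an expansion satisfying $\MK$ plus Class Bounding.

\begin{theorem}
Suppose $M\models V=\HOD$ has an expansion to $\MK$. Then some world satisfying $\MK$ plus Class Bounding has a fresh scaffold with a single parameter-free definition in all extensions.
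\end{theorem}

\begin{proof}
Let $\lhd$ be the parameter-free definable global well-order. We define in $M$, without parameters, a sequence $w=\seq{w_\alpha:\alpha\in\Ord}$. Let $\Qbb^w$ consist of the $(d,x,e)\in\Qbb$ with $(d\cap\alpha,x\cap\alpha,e\cap\alpha)=w_\alpha$ at every limit point $\alpha$ of $d$. In every extension, the generic triple for $\Qbb^w$ is the unique triple of classes of ordinals agreeing with $w$ on a club. So it is enough to arrange that, in the world given by $N$, every task for $\Qbb^w$ has a solution in the sense of Lemma~\ref{scaffold}. We use least counterexamples, as in the construction of $\diamondsuit$ in \cite{Jen}.

For a limit $\alpha$ let $\Vfrak_\alpha=(V_\alpha,\in,{\lhd}\cap V_\alpha,w\rest\alpha)$. Look for the least limit $\gamma$ such that $L_\gamma(\Vfrak_\alpha)$ contains a subset of $V_\alpha$ which, in the sense of $\Vfrak_\alpha$, is a task for $\Qbb^w$ without a solution. Take the first such task in the canonical well-order, and let $\lambda$ be its length. List as $\seq{\alpha_j:j<k}$ the ordinals $\beta<\alpha$ for which the Skolem hull of $V_\beta\cup\{\Vfrak_\alpha\}$ in $L_\gamma(\Vfrak_\alpha)$ meets $V_\alpha$ in exactly $V_\beta$. Attempt the run along this list, making $\lhd$-least choices. If $k\le\lambda$ is a limit and the conditions $q_j$ for $j<k$ are all defined, let $w_\alpha$ be their componentwise union. In all other cases let $w_\alpha=\emptyset$.

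Work in $N$, and suppose some task has no solution. Apply the same recipe at $\kappa$, obtaining $\gamma$, a task of length $\lambda$, and a club of ordinals $\alpha_j<\kappa$. The task is definable in $L_\gamma(\Vfrak_\kappa)$, so by elementarity the $\alpha_j$ have the properties required for a run.

Let $k\le\lambda$ be a limit. By condensation the hull of $V_{\alpha_k}\cup\{\Vfrak_\kappa\}$ collapses to some $L_{\bar\gamma}(\Vfrak_{\alpha_k})\in M$. By elementarity, the definition of $w_{\alpha_k}$ selects $\bar\gamma$, the restriction of our task to $V_{\alpha_k}$, and the list $\seq{\alpha_j:j<k}$. So, inductively, $w_{\alpha_k}$ is the union of the first $k$ conditions of our run. The run therefore stays in $\Qbb^w$ at every limit stage and solves the task, a contradiction.
\end{proof}

\section{Conclusions and further directions}\label{conclusion}

We end with three remarks on the top-down approach and two questions.

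\textbf{Branching does not depend on missing truth predicates.} One response to the failure of $\mathsf{.2}$ considered in \cite[\S7.1]{BW} is a modal principle saying that every class can always be given a truth predicate. That principle holds throughout $\Afrak(M,\MK)$, and yet the logic there is $\Sfour$. In the other direction, $\Afrak(M,\GB)$ has logic $\Sfour$ even when no world contains a truth predicate for $M$.

\textbf{Impredicativity does not restore convergence.} A potentialist who reads classes as indeterminate pluralities may accept full comprehension at each world \cite[\S6]{BW}. If she models her view by all countable expansions of a countable transitive model and allows class parameters, she gains no propositional modal validities by doing so.

\textbf{The logic can vary from world to world.} Part (1) of the Main Theorem cannot be strengthened to cover every world when $T=\GB$. Following \cite{HL}, build an $\omega$-chain of worlds which considers each assertion $\phi$, with parameters from the chain, and makes $\Box\phi$ true if that is still possible. The union is a world satisfying every instance of $\Diamond\Box\phi\Rightarrow\phi$.

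The choices in \S\ref{coding} rely on a global well-order, and for the strong theories we have removed the parameter only when there is a definable one.

\begin{question}
Let $T$ be $\MK$ plus Class Bounding. Are the parameter-free validities of $\Afrak(M,T)$ exactly $\Sfour$ for every $M$ with an expansion to $T$?
\end{question}

The proof of part (1) uses nothing about $T\supseteq\GB$ except that it is preserved by forcing with distributive spaces. We have not shown this for elementary transfinite recursion, $\ETR$.

\begin{question}
Does part \textup{(1)} of the Main Theorem hold for $\GB+\ETR$?
\end{question}

\end{document}
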